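\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\tP}{\widetilde{\Phi}}
\newcommand{\tH}{\widetilde{h}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}

\title{Uniqueness and non-uniqueness of bounded weak solutions in chemotaxis systems with degenerate diffusion and nonlinear sensitivity}
\author{Claude}
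\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We study the no-flux problem for
\begin{align}\tag{$\star$}\label{star}
\begin{cases}
u_t=\nabla\cdot\big(D(u)\nabla u-h(u)\nabla v\big),\\
v_t=\Delta v-v+u
\end{cases}
\end{align}
in a smoothly bounded domain $\Omega\subset\R^N$, where $D$ may vanish at $u=0$ and at a maximal density $u=M$. We show that weak solutions with values in $[0,M]$ are unique if $h(0)=h(M)=0$ and
\[
\int_0^M s(M-s)\,\frac{h'(s)^2}{D(s)}\,ds<\infty .
\]
This covers the volume-filling model with $D(s)=s^{m-1}(1-s)$ and $h(s)=s(1-s)$ for $m<3$.

\noindent For stronger degeneracies we show that uniqueness is false. Let $N\ge2$, and let $D$ and $h$ behave like $s^{m-1}$ and $s^\alpha$ near zero, with
\[
\alpha>1\qquad\text{and}\qquad m>4\alpha-1 .
\]
Then \eqref{star} has a continuum of H\"older continuous weak solutions for certain initial data in which $u_0$ vanishes at a single point. The same happens in the volume-filling model for large $m$. In particular, for $D(s)=s^{m-1}$ and $N\ge 2$, bounded weak solutions are unique for all sensitivities $h(s)=s^\alpha$, $\alpha>1$, if and only if $m\le3$.
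\end{abstract}

\section{Introduction}

Cell colonies often have sharp edges, and the response of a cell to a chemical signal depends on how crowded its surroundings are. Keller--Segel models account for the first observation by a diffusion rate which vanishes at zero density, and for the second by a nonlinear sensitivity (\cite{PH,SK}). This leads to the problem
\begin{align}\label{eq:sys}
\begin{cases}
u_t=\nabla\cdot\big(D(u)\nabla u-h(u)\nabla v\big),& x\in\Omega,\ t\in(0,T),\\
v_t=\Delta v-v+u,& x\in\Omega,\ t\in(0,T),\\
\big(D(u)\nabla u-h(u)\nabla v\big)\cdot\nu=\nabla v\cdot\nu=0,& x\in\pa\Omega,\ t\in(0,T),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,& x\in\Omega,
\end{cases}
\end{align}
in a smoothly bounded domain $\Omega\subset\R^N$. Bounded weak solutions have been constructed in many such settings (see e.g.\ \cite{SK,LW,BKU,GJZ}). Much less is known about whether they are determined by their initial data.

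For linear $h$, uniqueness results are available in \cite{CLM,MS} and, with a logistic source and porous medium exponent $m\le3$, in \cite{Has}. For the Cauchy problem there are also results under additional conditions on the solutions or on the exponents (\cite{KS,KL}). For nonlinear $h$ and general bounded weak solutions, the known criterion goes back to Lauren\c{c}ot and Wrzosek (\cite{LW}; see \cite{SY,Shi} for recent extensions). It amounts to
\begin{align}\label{eq:old}
h'(s)^2\le C\,D(s).
\end{align}
This excludes the standard volume-filling sensitivity $h(s)=s(1-s)$ as soon as $D(0)=0$ or $D(1)=0$. Accordingly, uniqueness in the two-sidedly degenerate model of Bendahmane, Karlsen and Urbano (\cite{BKU}) is listed as unknown in \cite{Shi}. For $D(s)=s^{m-1}(1-s)$, Geltner, J\"ungel and Zhang (\cite{GJZ}) obtained weak--strong uniqueness for $m\le2$, provided that the strong solution stays away from both $0$ and $1$. In the opposite direction, non-uniqueness has been derived from a self-similar instability in the Keller--Segel system with linear diffusion (\cite{LP}), and it occurs in certain two-species cross-diffusion systems (\cite{CJSY}). We are not aware of an earlier example of non-uniqueness among bounded solutions of \eqref{eq:sys}.\medskip

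\textbf{Main results.} We use the following solution concept, in which $\Phi(s):=\int_0^sD(\sigma)\,d\sigma$.

\begin{definition}
Let $T\in(0,\infty)$, $0\le u_0\in L^\infty(\Omega)$ and $v_0\in W^{1,\infty}(\Omega)$. A bounded weak solution of \eqref{eq:sys} is a pair $(u,v)$ with $0\le u\in L^\infty(\Omega\times(0,T))$ and $\Phi(u),v\in L^2((0,T);W^{1,2}(\Omega))$ such that
\begin{align*}
\int_0^T\!\!\int_\Omega u\varphi_t+\int_\Omega u_0\varphi(\cdot,0)&=\int_0^T\!\!\int_\Omega\big(\nabla\Phi(u)-h(u)\nabla v\big)\cdot\nabla\varphi,\\
\int_0^T\!\!\int_\Omega v\varphi_t+\int_\Omega v_0\varphi(\cdot,0)&=\int_0^T\!\!\int_\Omega\big(\nabla v\cdot\nabla\varphi+(v-u)\varphi\big)
\end{align*}
for all $\varphi\in C_0^\infty(\bom\times[0,T))$.
\end{definition}

Our first result replaces \eqref{eq:old} by an integral condition.

\begin{theorem}\label{thm:uni}
Let $N\ge1$ and $M>0$. Let $D\in C^0([0,M])$ be positive on $(0,M)$, let $h\in C^1([0,M])$ satisfy $h(0)=h(M)=0$, and assume that
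\begin{align}\label{eq:crit}
\int_0^M s(M-s)\,\frac{h'(s)^2}{D(s)}\,ds<\infty .
\end{align}
Then for all $u_0\in L^\infty(\Omega;[0,M])$ and $v_0\in W^{1,\infty}(\Omega)$, the problem \eqref{eq:sys} has at most one bounded weak solution with $u\le M$.
\end{theorem}

One might suspect that any restriction of this kind is technical. Our main result shows that it is not.

\begin{theorem}\label{thm:non}
Let $N\ge2$ and let $\Omega\subset\R^N$ be any smoothly bounded domain. Suppose that for some $s_0>0$ the functions $s^{1-m}D(s)$ and $s^{-\alpha}h(s)$ extend to positive elements of $C^\infty([0,s_0])$, and that either
\[
\text{\upshape(a)}\quad \alpha>1\ \text{ and }\ m>4\alpha-1,\qquad\text{or}\qquad
\text{\upshape(b)}\quad \alpha=1,\ \ h''(0)\ne0\ \text{ and }\ m>305 .
\]
Then there are $\vartheta\in(0,1)$, $T>0$ and nonnegative $u_0\in C^\vartheta(\bom)$ and $v_0\in C^{2+\vartheta}(\bom)$, with $\pa_\nu v_0=0$ on $\pa\Omega$ and with $u_0$ vanishing at exactly one point, such that \eqref{eq:sys} has a continuum of distinct bounded weak solutions
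\[
(u,v)\in C^{\vartheta,\frac\vartheta2}(\bom\times[0,T])\times C^{2+\vartheta,1+\frac\vartheta2}(\bom\times[0,T]).
\]
All of them satisfy $u\le s_0$.
\end{theorem}

The loss of uniqueness is thus unrelated to blow-up or to jumps in the density: the densities are small and continuous, and the signals are classical. For the two most common choices of $D$ and $h$ we obtain the following.

\begin{theorem}\label{thm:proto}
Let $N\ge2$ and $m>1$.
\begin{enumerate}
\item[\upshape(i)] Let $D(s)=s^{m-1}$ and $h(s)=s^\alpha$ with $\alpha>1$. Bounded weak solutions are unique if $m<2\alpha+1$, and uniqueness fails for some initial data if $m>4\alpha-1$. In particular, uniqueness holds for all $\alpha>1$ if and only if $m\le3$.
\item[\upshape(ii)] Let $D(s)=s^{m-1}(1-s)$ and $h(s)=s(1-s)$. Weak solutions with $0\le u\le1$ are unique if $m<3$, and uniqueness fails for some initial data if $m>305$.
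\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:old} yields only $m\le2\alpha-1$ in (i) and never applies in (ii). The case $m=2$ of (ii) is the prototype of two-sided degeneracy. We do not decide the ranges $2\alpha+1\le m\le4\alpha-1$ in (i) and $3\le m\le305$ in (ii), and we have not tried to optimize the number $305$.
\end{remark}

\textbf{Details on the approach.} Our starting point is the mechanism by which Black (\cite{B26}, see also \cite{B25}) excludes new dead cores. H\"older continuity of $u$ and Schauder theory give a bound for $\Delta v$, and with this bound $u$ can be compared locally with spatially homogeneous functions. In Section~\ref{sec3} and Lemma~\ref{lem:freeze} we make this comparison two-sided and quantitative. It then says that a plateau of height $\delta$ persists for a while, no matter what happens next to it. On such a plateau the first equation is a viscous conservation law with the very small viscosity $D(\delta)$.

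In Section~\ref{sec4} we arrange infinitely many plateaus which accumulate at the origin, and put a packet of fine stripes on each. In Section~\ref{sec5} we show that each packet acts as an amplifier. A weak signal gradient across the stripes converts them into coarser stripes, which live longer. A strong gradient along the stripes arrives later and, since $h''\neq0$, makes the coarse stripes shift some mass. The resulting dipole generates the weak gradient for the next larger packet. The normalized dipole strengths obey $X_j\approx X_{j+1}^2$, and this recursion has a continuum of orbits which come from $j=\infty$. The generation of low frequencies by pairs of high frequencies is familiar from the work of Bourgain and Pavlovi\'c (\cite{BP}). Coiculescu and Palasek (\cite{CP}) used a cascade from infinitely fine scales to prove non-uniqueness for the Navier--Stokes equations.

Theorem~\ref{thm:uni} is proved first, in Section~\ref{sec2}. As in \cite{KL}, we estimate differences in $L^1$. Here control of $\Delta v$ is used to derive a scale-invariant local bound for $\nabla h(u)$, which closes the estimate up to a logarithm. The logarithm is treated as in Yudovich's theorem (\cite{Yu}).

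\section{Weak solutions are unique if the degeneracy is mild}\label{sec2}

In this section the hypotheses of Theorem~\ref{thm:uni} are in force, all solutions satisfy $u\le M$, and constants may depend on $T$ and the data. We use three known facts about the Neumann heat semigroup. First, its kernel $G_\Omega$ satisfies (\cite{EI})
\begin{align}\label{eq:gauss}
|\nabla_xG_\Omega(x,y,t)|\le Ct^{-\frac{N+1}2}e^{-2c_0|x-y|^2/t}\qquad\text{for }t\in(0,T]
\end{align}
with some $c_0>0$. Second, the usual smoothing estimates, including $\|\Delta e^{t\Delta}v_0\|_{L^q}\le Ct^{-1/2}\|v_0\|_{W^{1,q}}$, and maximal Sobolev regularity show that every bounded weak solution has $\pa_\nu v=0$ and
\begin{align}\label{eq:vreg}
\nabla v\in L^\infty(\Omega\times(0,T)),\quad v\in L^2((0,T);W^{2,2}(\Omega)),\quad \int_I\|\Delta v\|_{L^{N+2}(\Omega)}\le C|I|^{\frac12}
\end{align}
for all intervals $I\subset(0,T)$. Third, let $z$ solve $z_t=\Delta z-z+w$ with zero initial and Neumann data. Then $w\mapsto\Delta z$ is bounded in $L^2(\Omega\times(0,T))$ and of weak type $(1,1)$ (\cite{HP,CD}). By Marcinkiewicz interpolation,
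\begin{align}\label{eq:maxreg}
\|\Delta z\|_{L^p(\Omega\times(0,t))}\le\frac C{p-1}\|w\|_{L^p(\Omega\times(0,t))}\qquad\text{for }p\in(1,\tfrac32],\ t\le T.
\end{align}

Condition \eqref{eq:crit} enters only through the following local estimate.

\begin{lemma}\label{lem:morrey}
Let $(u,v)$ be a bounded weak solution and $\Lambda(s):=\int_0^s|h'|$. Then $\Lambda(u)$ belongs to $L^2((0,T);W^{1,2}(\Omega))$. Moreover, for all $y\in\Omega$, $\tau\in(0,T]$ and intervals $I\subset(0,T)$ with $|I|\le\tau$,
\[
\int_I\!\int_\Omega\zeta\,|\nabla\Lambda(u)|^2\le C\tau^{\frac N2},\qquad\text{where }\zeta(x):=e^{-c_0|x-y|^2/\tau}.
\]
\end{lemma}

\begin{proof}
For large $l$ let $\mathbf 1_l$ be the indicator function of $[\frac1l,M-\frac1l]$ and $\Lambda_l(s):=\int_0^s\mathbf 1_l|h'|$. Define the convex function $\eta$ by $\eta''=\mathbf 1_l\,h'^2/D$ and $\eta(\frac M2)=\eta'(\frac M2)=0$, and put $\Psi_1(s):=\int_{M/2}^sD\eta'$ and $\Psi_2(s):=\int_{M/2}^sh\eta''$. For $s\le\frac M2$, both $\eta(s)$ and $s|\eta'(s)|$ are at most $\int_0^{M/2}\sigma\eta''(\sigma)\,d\sigma$, and the analogous bounds hold near $M$. Since $|h(s)|\le Cs(M-s)$, \eqref{eq:crit} shows that $\eta$, $h\eta'$, $\Psi_1$ and $\Psi_2$ are bounded independently of $l$.

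As $\eta'\circ\Phi^{-1}$ is Lipschitz continuous, we may test the first equation with $\zeta\eta'(u)$ and use the chain rule for the time derivative (\cite[Lemma 1]{Otto}). After an integration by parts we obtain, for a.e.\ $I=(t_1,t_2)$,
\begin{align*}
\int_\Omega\zeta\eta(u)\Big|_{t_1}^{t_2}+\int_I\!\int_\Omega\zeta|\nabla\Lambda_l(u)|^2
={}&\int_I\!\int_\Omega\Psi_1(u)\Delta\zeta-\int_I\!\int_{\pa\Omega}\Psi_1(u)\pa_\nu\zeta-\int_I\!\int_\Omega\Psi_2(u)\zeta\Delta v\\
&+\int_I\!\int_\Omega(h\eta'-\Psi_2)(u)\,\nabla v\cdot\nabla\zeta .
\end{align*}
We have $\int_\Omega|\nabla^i\zeta|\le C\tau^{(N-i)/2}$ for $i\le2$ and $\int_{\pa\Omega}|\nabla\zeta|\le C\tau^{(N-2)/2}$. Moreover, \eqref{eq:vreg} and H\"older's inequality give $\int_I\int_\Omega\zeta|\Delta v|\le C\tau^{\frac N2\cdot\frac{N+1}{N+2}+\frac12}\le C\tau^{N/2}$. This proves the estimate for $\Lambda_l$, uniformly in $l$, and we let $l\to\infty$.
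\end{proof}

In particular, the taxis term is square integrable and can be treated as a source.

\begin{lemma}\label{lem:L1}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be bounded weak solutions with the same initial data, and put $w:=u_1-u_2$ and $z:=v_1-v_2$. Then
\[
\|w(\cdot,t)\|_{L^1(\Omega)}\le\int_0^t\!\!\int_\Omega|\nabla\Lambda(u_2)|\,|\nabla z|+C\int_0^t\!\!\int_\Omega|\Delta z|\qquad\text{for a.e. }t\in(0,T).
\]
\end{lemma}

\begin{proof}
Write $h=h_+-h_-$ with the nondecreasing functions $h_\pm(s):=\int_0^s(h')_\pm$. All three are $1$-Lipschitz functions of $\Lambda$. By Lemma~\ref{lem:morrey} and \eqref{eq:vreg}, $u_i$ therefore solves the Neumann problem for $u_t=\Delta\Phi(u)+F_i$ with $F_i:=-\nabla\cdot(h(u_i)\nabla v_i)\in L^2(\Omega\times(0,T))$. The classical $L^1$ inequality for this filtration equation, obtained by doubling the time variable (\cite{Otto,AIMT}), states that
\[
\|w(\cdot,t)\|_{L^1(\Omega)}\le\int_0^t\Big(\int_{\{w\ne0\}}\sgn(w)(F_1-F_2)+\int_{\{w=0\}}|F_1-F_2|\Big).
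\]
With $d_\pm:=h_\pm(u_1)-h_\pm(u_2)$ we have $F_2-F_1=\nabla\cdot((d_+-d_-)\nabla v_1)+\nabla\cdot(h(u_2)\nabla z)$. The function $\nabla\cdot(d_\pm\nabla v_1)$ vanishes a.e.\ on $\{d_\pm=0\}\supset\{w=0\}$, and elsewhere $\sgn d_\pm=\sgn w$. Its contribution is thus $\int_\Omega\nabla\cdot(|d_\pm|\nabla v_1)=0$. The remaining term gives the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:uni}}]
With $w$ and $z$ as above, let $y(t):=\int_0^t\int_\Omega|w|$ and $\sigma\in(0,\frac12)$. We split
\[
\nabla z(x,t)=\int_0^t\!\!\int_\Omega e^{-(t-s)}\nabla_xG_\Omega(x,x',t-s)\,w(x',s)\,dx'ds
\]
according to the size of $t-s$. By \eqref{eq:gauss}, the part with $t-s\le\sigma$ is bounded by $C\sqrt\sigma$. The rest is covered by at most $C|\ln\sigma|$ ranges $\tau\le t-s\le2\tau$ with $\tau\le T$. For each of them and each $(x',s)$, \eqref{eq:gauss}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:morrey} give
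\[
\int_{(s+\tau,s+2\tau)\cap(0,T)}\int_\Omega|\nabla\Lambda(u_2)|\,|\nabla_xG_\Omega(x,x',t-s)|\,dx\,dt\le C\tau^{-\frac{N+1}2}\tau^{\frac N4}\tau^{\frac{N+2}4}=C .
\]
Hence $\int_0^t\int_\Omega|\nabla\Lambda(u_2)||\nabla z|\le C\sqrt\sigma+C|\ln\sigma|\,y(t)$. If $0<y(t)\le e^{-2}$, we take $\sigma=y(t)^2$ here and $p=1+1/|\ln y(t)|$ in \eqref{eq:maxreg}. Since $|w|\le M$, we have $\|w\|_{L^p(\Omega\times(0,t))}\le Cy(t)^{1/p}\le Cy(t)$. Lemma~\ref{lem:L1} thus yields $y'\le Cy|\ln y|$ a.e.\ on $\{0<y\le e^{-2}\}$. As $y(0)=0$, Osgood's lemma shows that $y\equiv0$. Thus $w=0$, and then also $z=0$.
\end{proof}

\section{\texorpdfstring{A bound on $\Delta v$ keeps the density between homogeneous barriers}{A bound on the Laplacian of v keeps the density between homogeneous barriers}}\label{sec3}

From now on the hypotheses of Theorem~\ref{thm:non} hold, and we assume that $0\in\Omega$. We decrease $s_0$ so that $D'>0$ on $(0,s_0]$. We then modify $D$ and $h$ on $(\frac{s_0}2,\infty)$ so that both are smooth on $(0,\infty)$, $D$ is nondecreasing, and $h=0$ on $[s_0,\infty)$. This does not affect solutions with $u\le\frac{s_0}2$. The first lemma is the regularity argument of \cite{B26}, applied uniformly to a family of positive data.

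\begin{lemma}\label{lem:reg}
For each $\vartheta_0\in(0,1)$ there are $\vartheta\in(0,\vartheta_0]$, $T>0$ and $L>0$ with the following property. Let $u_0\in C^\infty(\bom)$ and $v_0$ satisfy $0<u_0\le\frac{s_0}4$ in $\bom$, $\pa_\nu v_0=0$ and $\|u_0\|_{C^{\vartheta_0}}+\|v_0\|_{C^{2+\vartheta_0}}\le2$. Then \eqref{eq:sys} has a classical solution on $[0,T]$ with $0<u\le\frac{s_0}2$ and
\[
\|u\|_{C^{\vartheta,\vartheta/2}(\bom\times[0,T])}+\|v\|_{C^{2+\vartheta,1+\vartheta/2}(\bom\times[0,T])}+\|\nabla\Phi(u)\|_{L^2(\Omega\times(0,T))}\le L .
\]
For fixed $v_0$, the map $u_0\mapsto u$ is continuous on this set of data with respect to uniform convergence.
\end{lemma}

\begin{proof}
By \cite{Am} there is a maximal positive classical solution, and $u\le s_0$ by comparison. Hence $\nabla v$ is bounded for $t\le1$. Thus $u$ solves the no-flux problem for $u_t=\Delta\Phi(u)+\nabla\cdot(\mathbf a u)$ with the bounded drift $\mathbf a=-\frac{h(u)}u\nabla v$. Here $\Phi$ is convex, $s\Phi''\le C\Phi'$ near $0$, and $\Phi^{-1}$ is locally H\"older continuous. Under these conditions, \cite[Theorem 1.8 and Corollary 1.9]{B24} bound a H\"older norm of $u$, up to $\pa\Omega$ and $t=0$, in terms of the bounds for $u$ and $\mathbf a$ and the H\"older norm of $u_0$. Schauder theory (\cite[Theorem IV.5.3]{LSU}) then gives the bound for $v$.

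In particular $|h(u)\Delta v|\le Cu$, so that $e^{-Ct}\min u_0\le u\le e^{Ct}\max u_0$ by comparison. The equation therefore remains uniformly parabolic, the solution exists up to time $1$, and $u\le\frac{s_0}2$ up to a uniform time $T$. Testing with $\Phi(u)$ bounds $\nabla\Phi(u)$. Continuity follows from the Arzel\`a--Ascoli theorem and Theorem~\ref{thm:uni}, applied after making $D$ positive below a common lower bound of the solutions.
\end{proof}

We shall compare on small cylinders without precise information on their lateral boundary. This requires an exponentially small correction of the homogeneous barrier.

\begin{lemma}\label{lem:comp}
Let $R,\ell,\tau>0$, $t_1-t_0\le\tau$, and let $c,f,M_0,M_1\ge0$ be constants. Let $F$ be of class $C^{2,1}$ in $B_R(x_0)\times(t_0,t_1]$ and continuous on the closure, with $F\le M_1$ and $F(\cdot,t_0)\le M_0$. Suppose that
\[
F_t\le A_0\Delta F+A_1\cdot\nabla F+c|F|+f
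\]
with functions $0\le A_0\le\ell^2/\tau$ and $|A_1|\le\ell/\tau$. Then
\[
F(x_0,t)\le e^{c\tau}\Big(M_0+f\tau+2Ne^2M_1e^{-R/(\sqrt N\ell)}\Big)\qquad\text{for }t\in[t_0,t_1].
\]
\end{lemma}

\begin{proof}
With $s=t-t_0$, the function
\[
e^{cs}\Big(M_0+fs+2M_1e^{-R/(\sqrt N\ell)}e^{2s/\tau}\sum_{i=1}^N\cosh\frac{(x-x_0)_i}\ell\Big)
\]
is a supersolution which dominates $F$ on the parabolic boundary.
\end{proof}

\section{Initial data carrying a chain of wave packets}\label{sec4}

\textbf{Parameters.} Let $\iota:=0$ in case (a) and $\iota:=1$ in case (b). The assumption on $m$ allows us to fix $c_B\in(0,1)$ and $c_r,c_\eps>0$, depending only on $m$ and $\alpha$, such that
\begin{align}\label{eq:exp}
4c_r+c_B=\frac{m+1-4\alpha}2-7\iota,\qquad 9\iota+13c_\eps\le\frac{c_r}4,\qquad 20c_\eps\le c_B .
\end{align}
For $K\in(1,\frac43]$ and large integers $j$ we set
\begin{gather*}
\delta_j:=e^{-K^j},\quad r_j:=\delta_j^{c_r},\quad \eps_j:=\delta_j^{c_\eps},\quad \omega_j:=\delta_j^\iota,\quad \la_j:=r_j^{(K-1)/5},\quad T_j:=\la_j^{-2}r_j^2,\\
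k_j:=D(\delta_j)^{-1/2},\quad g_j:=r_j^2h(\delta_j),\quad \mu_j:=\omega_j\eps_j^2,\quad \kappa_j:=\omega_j^3\eps_j^5 .
\end{gather*}
The $j$-th plateau will have height $\delta_j$, and $r_j$ is its unit of length. The numbers $\mu_j$ and $\kappa_j$ measure the relative amplitudes of its fine and coarse stripes. We omit the index $j$ whenever possible. Note that
\begin{align}\label{eq:rel}
r_{j+1}=\la^5r,\qquad k^{-1}\lesssim r^4,\qquad \kappa=\omega\eps\mu^2,\qquad \kappa\eps=\mu^3,\qquad r^{1/4}\le\omega^9\eps^{13}.
\end{align}
The normalized nonlinearities are
\[
\tP(\rho):=\frac{\Phi(\delta\rho)}{\delta D(\delta)},\qquad \tH(\rho):=\frac{h(\delta\rho)}{h(\delta)},\qquad h_1:=\tH'(1).
\]
Uniformly in $j$, they are bounded in $C^1$ on bounded sets and in $C^5([\frac12,2])$. We have $\tP'(1)=\tH(1)=1$, and on $[\frac12,2]$ also $\tP'\gtrsim1$ and $|\tH''|+|\tH'''|\lesssim\omega$. Moreover,
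\[
h_*:=\lim_{j\to\infty}\omega^{-1}\tH''(1)\ne0 ,
\]
since this limit equals $\alpha(\alpha-1)$ in case (a) and $h''(0)/h'(0)$ in case (b).\medskip

\textbf{Conventions.} We consider $j_0\le j\le J$ and a parameter $\xi\in[\frac12,2]$. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $j,j_0,J,\xi$. The symbol $o(1)$ refers to $j\to\infty$, uniformly in all other variables, and $O(\delta^\infty)$ means $O(\delta^l)$ for every $l$. We write
\[
X\prec Y\qquad\text{if}\qquad |X|\lesssim\la^{-C}Y\ \text{ with an exponent $C$ depending only on }N,m,\alpha .
\]
For example, $\ln k\prec1$. Only finitely many such exponents occur, and none depends on $K$ or on the integer $n$ below. Since $\la=\eps^{c_r(K-1)/(5c_\eps)}$, we can fix $K$ so close to $1$ that
\begin{align}\label{eq:K}
\la^{-C-N-4}\le\eps^{-1/4}\qquad\text{for all these exponents }C .
\end{align}
The index $j_0$ is chosen last and is as large as needed.\medskip

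\textbf{Profiles.} Fix an integer $n\ge5/(K-1)$, so that $\la^n\le r$. We choose three profiles.
\begin{itemize}
\item Let $\chi\in C_0^\infty((-1,1))$ satisfy $|\chi|\le1$, $\chi=1$ near $0$, and $\int s^l\chi(s)\,ds=0$ for $0\le l<n$. To obtain it, take a very narrow cut-off function and cancel its small moments by a function supported in $(\frac12,1)$.
\item For $\phi\in C_0^\infty((-2,-1))$ let $P(x_1,t)$ solve the heat equation on $\R$ with initial datum $\phi^{(n)}$. Then
\[
I_0:=\int_0^\infty e^{-2t}\pa_1P(0,t)\,dt=2^{-3/2}(-\sqrt2)^{n+1}\int_\R e^{\sqrt2s}\phi(s)\,ds .
\]
We fix $\phi$ such that $h_*I_0>0$.
\item Let $x_*:=(3,3,0,\dots,0)$ and $0\not\equiv a\in C_0^\infty(B_1(x_*))$. With the heat kernel $G$ of $\R^N$, put
\[
H_0(x,t):=\int_0^tG(x,s)\,ds,\qquad a_*:=-\frac{h_*}2\,a^2\int_0^\infty e^{-2t}\pa_1\pa_2H_0(\cdot,t)\,dt .
\]
Since $\pa_1\pa_2G>0$ where $x_1x_2>0$, we have $c_*:=\frac14h_*I_0\|a_*\|_{L^2}^2>0$.
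\end{itemize}
Next we define
\begin{align}\label{eq:q}
q_{j+1}:=\frac{\delta_jr_j^{N+1}\eps_j\la_j^N}{k_jg_j},\qquad
b_j:=\frac{q_j}{c_*\delta_jr_j^{N+1}\omega_j\kappa_j^2\la_j^{N+4}},\qquad B_j:=\frac{\delta_jb_j}{g_j}.
\end{align}
Each of these is comparable to a fixed power of $\delta_j$. By \eqref{eq:exp}, the exponent for $q_{j+1}$ is positive and bounded in terms of $N,m,\alpha$. Hence $\sum_{i>j}q_i=o(q_j)$ and $1\lesssim q_j/q_{j+1}\prec1$. We also have $kgb\,\omega\kappa^2=\eps q_j/(c_*\la^4q_{j+1})$, and \eqref{eq:exp} shows that $\delta/(kg^2\omega^7)$ is comparable to $\delta^{c_B}$. Together with \eqref{eq:rel} and \eqref{eq:K} this gives
\begin{align}\label{eq:b}
kgb\,\omega\kappa^2\prec\eps,\qquad kgb\,r^{1/4}\prec\mu^2,\qquad \delta^{c_B}\lesssim B\lesssim\delta^{c_B/2},\qquad g\lesssim b\lesssim r^2 .
\end{align}

\textbf{The packets.} Let $\nu_0:=1/\la$ and $\gamma:=\nu_0^2+(\nu_0+1)^2$. The fine stripes are described by
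\[
\Theta^{(1)}(x,Y,t):=\mu\,a(\tfrac x\la)\Big(e^{-\nu_0^2t}\cos\nu_0Y+e^{-(\nu_0+1)^2t}\cos(\nu_0+1)Y\Big).
\]
Up to a term independent of $Y$, its square is $\mu^2a^2(\frac x\la)\sum_{l=1}^4c_le^{-\gamma_lt}\cos\nu_lY$, where $(\nu_l,\gamma_l,c_l)$ runs through
\[
(1,\gamma,1),\qquad(2\nu_0+1,\gamma,1),\qquad(2\nu_0,2\nu_0^2,\tfrac12),\qquad(2\nu_0+2,2(\nu_0+1)^2,\tfrac12).
\]
With $\xi_J:=\xi$ and $\xi_j:=0$ for $j<J$, we put
\begin{align*}
\Theta^{(2)}&:=\frac{\tP''(1)}2\mu^2a^2(\tfrac x\la)\sum_{l=1}^4\frac{c_l\nu_l^2}{\gamma_l-\nu_l^2}e^{-\gamma_lt}\cos\nu_lY,&
\Theta^{(3)}&:=\xi_j\kappa\la^2a_*(\tfrac x\la)e^{-t}\sin Y .
\end{align*}
The coefficients in $\Theta^{(2)}$ are bounded. This term prevents the nonlinear diffusion from creating long-lived stripes. The term $\Theta^{(3)}$ is a seed, which is present only in the smallest packet.

Let $\zeta\in C_0^\infty(\Omega\cap B_{1/2}(0))$ be equal to $1$ near $0$. Our initial data are
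\begin{align*}
u_0^{J,\xi}(x)&:=U_J(x_1)+\sum_{j=j_0}^J\delta_j\big(\Theta_j^{(1)}+\Theta_j^{(2)}+\Theta_j^{(3)}\big)\Big(\frac x{r_j},\frac{k_jx_2}{r_j},0\Big)+\delta_{j_0}e^{-1/|x|^2},\\
v_0(x)&:=1+\zeta(x)\sum_{j\ge j_0}p_j(x_1,0),
\end{align*}
where
\[
U_J(x_1):=\delta_{j_0}-\sum_{j_0\le j<J}(\delta_j-\delta_{j+1})\,\chi\Big(\frac{x_1}{\la_j^2r_j}\Big),\qquad
p_j(x_1,t):=B_jr_j^2e^{-t}P\Big(\frac{x_1}{r_j},\frac t{r_j^2}\Big).
\]
Let $E_j$ be the ball with centre $\la_jr_jx_*$ and radius $2\la_jr_j$. The $j$-th packet is supported in the concentric ball of half the radius. Since $\la_{j-1}^2r_{j-1}=\la^{-3/K}r\ge\la^{-9/4}r$, all factors $\chi$ with index below $j$ equal $1$ on $\{|x_1|\le4\la^{-2}r\}$. On this set we therefore have $0<U_J\le2\delta_j$, and $U_J=\delta_j$ if in addition $|x_1|\ge\la^2r$. In particular, $U_J=\delta_j$ near $E_j$.

The $j$-th summands in $u_0^{J,\xi}$ and in $\nabla^2v_0$ are bounded by a fixed positive power of $\delta_j$, and their gradients by a fixed negative power. So the series converge in $C^{\vartheta_0}$ for some $\vartheta_0>0$, and Lemma~\ref{lem:reg} applies for large $j_0$. We denote the resulting solution by $(u,v)$ and assume that $T_{j_0}\le T$. As $J\to\infty$, the data $u_0^{J,\xi}$ converge, uniformly in $x$ and $\xi$, to a function $u_0\in C^{\vartheta_0}(\bom)$. This function does not depend on $\xi$ and vanishes exactly at the origin.\medskip

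\textbf{Rescaling.} Let $\bar v(x_1,t)$ be the bounded solution of $\bar v_t=\pa_1^2\bar v-\bar v+U_J$ on $\R$ with initial datum $1+\sum_{i\ge j_0}p_i(\cdot,0)$. We fix $j$ and put
\begin{gather*}
\rho(x,t):=\frac{u(rx,r^2t)}\delta,\qquad \tU(x_1):=\frac{U_J(rx_1)}\delta,\qquad \theta:=\rho-\tU,\\
W(x,t):=\frac{rh(\delta)}\delta(\nabla v)(rx,r^2t),\qquad w(x_1,t):=\frac{rh(\delta)}\delta(\pa_1\bar v)(rx_1,r^2t).
\end{gather*}
The part of $w$ which stems from $p_j$ is $w_*:=be^{-r^2t}\pa_1P$. We keep the names $E_i$ for the rescaled balls, and we work for $0\le t\le\la^{-2}$ near $\cB:=\{|x|<\la^{-2}\}$. By Lemma~\ref{lem:reg},
\begin{align}\label{eq:rho}
\rho_t=k^{-2}\Delta\tP(\rho)-\nabla\cdot\big(\tH(\rho)W\big),\qquad |W|\lesssim r,\qquad|\nabla\cdot W|\lesssim r^2 .
\end{align}

The vanishing moments ensure that of the whole field $w$, the $j$-th packet feels only $w_*$, and only after a delay.

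\begin{lemma}\label{lem:w}
In $\cB$ we have $|\pa_1^lw|\lesssim b|x_1|^{-l}$ for $l\le2$. In $E_j$ we have $|w-w_*|\lesssim br$, and $w_*=O(\delta^\infty)$ for $t\le\la$.
\end{lemma}

\begin{proof}
Both $\phi^{(n)}$ and $\chi$ are $n$-th derivatives of test functions. Hence the spatial derivatives of orders $1,2,3$ of their heat evolutions are $O((1+|x_1|+\sqrt t)^{-n-2})$. In the original variables, $p_i$ and the $i$-th summand of $U_J$ therefore contribute at most
\[
CB_ir_i^{1-l}\Big(1+\frac{|x_1|}{r_i}\Big)^{-n}\qquad\text{and}\qquad C\delta_i(\la_i^2r_i)^{1-l}\Big(1+\frac{|x_1|}{\la_i^2r_i}\Big)^{-n}
\]
to $\pa_1^{1+l}\bar v$. We sum over $i\ge j$, using $\delta_i\lesssim B_i$ and $\sum_{i\ge j}B_ir_i\lesssim Br$. On $E_j$, the last factor is at most $\la^n\le r$ in all these terms except the one for $p_j$. For $i<j$, the derivatives of $p_i(\cdot,0)$ and of the $i$-th summand of $U_J$ are supported at rescaled distance $\gtrsim\la^{-9/4}$ from $\cB$. As $t\le\la^{-2}$, these terms contribute $O(\delta^\infty)$. The last claim follows in the same way, because $\phi$ is supported in $(-2,-1)$.
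\end{proof}

Next we use the local comparison argument to show that the density essentially stays in place.

\begin{lemma}\label{lem:freeze}
We have $\rho\lesssim1$ in $3\cB\times[0,\la^{-2}]$. For $x\in\cB$, $B':=B_{r^{3/4}}(x)$ and $0\le t'\le t\le\la^{-2}$,
\begin{align}\label{eq:freeze}
(1-r)\inf_{B'}\rho(\cdot,t')-O(\delta^\infty)\le\rho(x,t)\le(1+r)\sup_{B'}\rho(\cdot,t')+O(\delta^\infty).
\end{align}
In particular, $|\theta|\lesssim r^{1/4}$ at all points of $\cB$ outside $S:=\{|x_1|\le r^{1/2}\}$ and outside the balls $E_i$, $j\le i\le J$.
\end{lemma}

\begin{proof}
The function $F=\Phi(u)$ satisfies
\[
F_t=D(u)\Delta F-h'(u)\nabla v\cdot\nabla F-D(u)h(u)\Delta v,
\]
and by Lemma~\ref{lem:reg} the last term is bounded by $CF$. Lemma~\ref{lem:comp} with $\tau=T_j$, $\ell=Cr/\la$ and $R=\la^{-2}r$ gives the first claim.

Now let $F=\tP(\rho)$. By the first claim and \eqref{eq:rho}, Lemma~\ref{lem:comp} applies with $A_0\lesssim k^{-2}$, $|A_1|\lesssim r$, $c\lesssim r^2$ and $f=0$. We take $\tau=\la^{-2}$, $\ell=Cr\la^{-2}$ and $R=r^{3/4}$, so that the exponential term is $O(\delta^\infty)$ and $c\tau=o(r)$. We apply the lemma both to $F$ and to $e^{-c(t-t')}\inf_{B'}F(\cdot,t')-F$. Since $\tP^{-1}$ is concave, vanishes at $0$ and is uniformly H\"older continuous on bounded sets, \eqref{eq:freeze} follows.

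For the last claim take $t'=0$. For the points in question, $B'$ meets the support of no packet, and $|\tU'|\lesssim|x_1|^{-1}\lesssim r^{-1/2}$ in $B'$.
\end{proof}

Although $\theta$ is not negligible inside the packets, it is small in a weak sense. We use the truncated kernel $\Gamma(x,t):=e^{-r^2t}\zeta(\la^2x)G(x,t)$, which satisfies
\begin{align}\label{eq:Gamma}
\|\nabla\Gamma(\cdot,t)\|_{W^{l,1}(\R^N)}\prec t^{-\frac{l+1}2}\qquad\text{for }l\le2,\ 0<t\le\la^{-2}.
\end{align}

\begin{lemma}\label{lem:weak}
For $f\in C_0^2(2\cB)$ and $t\le\la^{-2}$,
\begin{align}\label{eq:weak}
\int\theta(\cdot,0)f\prec k^{-1}\|f\|_{W^{1,1}},\qquad \int\theta(\cdot,t)f\prec r\|f\|_{W^{1,1}}+k^{-2}\|f\|_{W^{2,1}} .
\end{align}
Moreover, in $\cB\times[0,\la^{-2}]$ we have
\begin{align}\label{eq:rep}
W-we_1=g\int_0^t\!\!\int\nabla\Gamma(x-y,t-\tau)\,\theta(y,\tau)\,dy\,d\tau+O(\delta^\infty)\qquad\text{and}\qquad W-we_1\prec br .
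\end{align}
\end{lemma}

\begin{proof}
Up to $O(\delta^\infty)$, the function $\theta(\cdot,0)$ is the sum of the packets with $i\ge j$. These have disjoint supports and contain no term independent of $Y$. One integration by parts in $x_2$ bounds the contribution of the $i$-th packet by $C(k_i\la_i)^{-1}\|f\|_{W^{1,1}(E_i)}$. This proves the first estimate, and the second follows by testing \eqref{eq:rho} with $f$.

In the original variables, multiply $v-\bar v$ by a fixed cut-off function which equals $1$ near $0$ and is supported in $\{\zeta=1\}$. The product $z$ vanishes initially, and $z_t-\Delta z+z$ is bounded and equals $u-U_J$ near $0$. Duhamel's formula and the Gaussian decay of $G$ give the identity in \eqref{eq:rep}. By \eqref{eq:Gamma} and $|\theta|\lesssim1$, the part of the integral with $t-\tau\le r^2$ is $\prec r$. By \eqref{eq:weak} and \eqref{eq:Gamma}, so is the rest. Finally, $g\lesssim b$.
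\end{proof}

\section{Each packet passes a signal on to the next larger one}\label{sec5}

In the original variables, we define the nonlinear flux in the $j$-th packet and its normalized total by
\begin{align}\label{eq:X}
Q_j:=\big(h(u)-h(\delta_j)-h'(\delta_j)(u-\delta_j)\big)\pa_1p_j,\qquad X_j:=\frac1{q_j}\int_0^{T_j}\!\!\int_{E_j}Q_j ,
\end{align}
and we set $X_{J+1}:=0$. With $C_0:=5|I_0|^{-1}\int_0^\infty e^{-2t}|\pa_1P(0,t)|\,dt$, we consider the property
\begin{align}\tag{H$_j$}
|u(\cdot,T_j)-\delta_j|\le\delta_j\kappa_j\eps_j^{1/2}\ \text{ in }E_j\qquad\text{and}\qquad\int_0^{T_j}\!\!\int_{E_j}|Q_j|\le C_0q_j .
\end{align}
In the next four lemmas we fix $j$ and \emph{assume that {\upshape(H$_i$)} holds for all $j<i\le J$}. We return to the rescaled variables and put
\[
R_i:=\tH(\rho)-\tH(\tfrac{\delta_i}\delta)-\tH'(\tfrac{\delta_i}\delta)\,\theta\quad\text{in }E_i,\qquad
\cI:=\{i:\ j<i\le J,\ 5\la_ir_i>r^{3/2}\}.
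\]
The set $\cI$ has $O(1)$ elements and contains $j+1$ if $j<J$. For $i\in\cI$ we have $\delta_i\ge\delta^2$, and $x_1\ge r^{1/2}/5$ in $E_i$. All other balls $E_i$ with $j<i\le J$ lie in $S$.

Let $H(x,t):=\int_0^te^{-r^2s}G(x,s)\,ds$ for $t>0$, and $H:=0$ for $t\le0$. The signal which the smaller packets send to $E_j$ is
\[
\beta(x,t):=-kg\sum_{i\in\cI}\int_0^t\!\!\int_{E_i}(R_iw)(y,s)\,\pa_1\pa_2H(x-y,t-s)\,dy\,ds .
\]
To leading order, this is the field of a point dipole.

\begin{lemma}\label{lem:beta}
In $E_j\times[0,\la^{-2}]$ we have $\nabla^l\beta\prec\eps$ for $l\le2$, and
\[
\beta(x,t)=-\eps\Big(X_{j+1}\,(\pa_1\pa_2H_0)\big(\tfrac x\la,\tfrac t{\la^2}\big)+o(1)\Big).
\]
\end{lemma}

\begin{proof}
For $|x|\ge\la/2$ and all $t\in\R$, Gaussian estimates give
\begin{align}\label{eq:H}
|\nabla^l\pa_1\pa_2H|\lesssim\la^{-N-l}\quad(l\le2),\qquad|\pa_t\pa_1\pa_2H|\lesssim\la^{-N-2}.
\end{align}
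Let $i\in\cI$, $y\in E_i$ and $s\ge T_i/r^2$. The ball $B_{r^{3/4}}(y)$ either lies in $E_i$ or misses the support of the $i$-th packet. In the first case we use \eqref{eq:freeze} with $t'=T_i/r^2$ and (H$_i$), and in the second case with $t'=0$. Both yield $|\delta\rho/\delta_i-1|\lesssim\kappa_i\eps_i^{1/2}+r$, and hence $|R_i|\lesssim\omega\kappa^2\eps+r$. By \eqref{eq:b}, these times contribute $\prec\eps^2$ to $\nabla^l\beta$.

For $s\le T_i/r^2$, Lemma~\ref{lem:w} at level $i$ shows that in $E_i$ the function $w$ differs by $O(br)$ from the part which stems from $p_i$. Since $|R_i|\lesssim1$, this difference also contributes $\prec\eps^2$. Up to these errors, which are $o(\eps)$ by \eqref{eq:K}, the definition of $q_{j+1}$ gives
\[
\beta(x,t)=-\frac{\eps\la^N}{q_{j+1}}\sum_{i\in\cI}\int_0^{T_i}\!\!\int_{E_i}Q_i(y,s)\,\pa_1\pa_2H\Big(x-\frac yr,\,t-\frac s{r^2}\Big)\,dy\,ds,
\]
where $(y,s)$ now denote the original variables. The bounds for $\nabla^l\beta$ follow from (H$_i$) and \eqref{eq:H}. The terms with $i\ge j+2$ are $o(\eps)$. For $i=j+1$ we have $|y|/r\lesssim\la^6$ and $s/r^2\le\la^7$. By \eqref{eq:H} and scaling, the kernel thus equals $\la^{-N}((\pa_1\pa_2H_0)(x/\la,t/\la^2)+o(1))$.
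\end{proof}

The next lemma is the central estimate. Up to time $\la$ the gradient across the stripes is given by $\beta$. Afterwards, the additional field which the packet exerts on itself is only quadratic in $\theta$.

\begin{lemma}\label{lem:field}
For $x\in E_j$ and $t\le\la^{-2}$,
\[
kW_2(x,t)-\beta(x,t)\prec\mu^2+\eps\kappa^{-2}\sup_{E_j\times(\la,t]}\theta^2 ,
\]
where the supremum is understood to be $0$ if $t\le\la$.
\end{lemma}

\begin{proof}
\emph{Step 1: Removing the linear transport.} We use \eqref{eq:rep}. The times with $t-\tau\le k^{-2}$ contribute $\prec g\lesssim\mu^2$ to $kW_2$. For any other $\tau$, let $\varphi(y):=(\pa_2\Gamma)(x-y,t-\tau)$, and let $\varphi_s$, $0\le s\le\tau$, solve
\[
\pa_s\varphi_s+h_1w_*\pa_1\varphi_s=0,\qquad\varphi_\tau=\varphi .
\]
The flow of $h_1w_*$ acts only on $y_1$ and differs from the identity by $O(b\la^{-2})$ in $C^3$. This has three consequences.
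\begin{itemize}
\item $\|\varphi_s\|_{W^{l,1}}\prec(t-\tau)^{-(l+1)/2}$ for $l\le2$.
\item $\varphi_s$ is the $y_2$-derivative of a function in $C_0^\infty(\cB)$, so that $\int\tH(\tU)w\,\pa_1\varphi_s=0$.
\item Since $x_1\ge\la$, on $\{|y_1|\le\la/2\}$ we have $\nabla^l\varphi_s\prec1$ for $l\le3$ and $\pa_1\varphi_s-\pa_1\varphi\prec r$. This slab contains $S$ and all $E_i$ with $i>j$.
\end{itemize}
Testing \eqref{eq:rho} with $\varphi_s$ and using the second property, we obtain
\begin{align}\label{eq:dual}
\int\theta(\cdot,\tau)\varphi=\int\theta(\cdot,0)\varphi_0+\int_0^\tau\!\!\int\Big(k^{-2}\tP(\rho)\Delta\varphi_s+\tH(\rho)(W-we_1)\cdot\nabla\varphi_s+\Xi\,\pa_1\varphi_s\Big)
\end{align}
with $\Xi:=(\tH(\rho)-\tH(\tU))w-h_1\theta w_*$. We multiply \eqref{eq:dual} by $kg$ and integrate over $0<\tau<t-k^{-2}$. Over this range, $\int(t-\tau)^{-1}d\tau\prec1$ and $\int(t-\tau)^{-3/2}d\tau\lesssim k$. By Lemma~\ref{lem:weak}, the first three terms on the right contribute $\prec g$, $\prec g$ and $\prec kgbr$. All of these are $\prec\mu^2$ by \eqref{eq:b}.

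\emph{Step 2: The term with $\Xi$ outside the packets.} We have $|\Xi|\lesssim b|\theta|\lesssim b$. Outside $S$ and the balls $E_i$, Lemma~\ref{lem:freeze} gives $|\Xi|\lesssim br^{1/4}$. The set $S\cap\cB$ has measure $\prec r^{1/2}$, and $\pa_1\varphi_s\prec1$ there. So the complement of $E_j\cup\bigcup_{i\in\cI}E_i$ contributes $\prec kgbr^{1/4}\prec\mu^2$.

\emph{Step 3: The smaller packets.} In $E_i$ with $i\in\cI$ we have
\[
\Xi\,\pa_1\varphi_s=R_iw\,\pa_1\varphi_s+\theta f,\qquad f:=\big(\tH'(\tfrac{\delta_i}\delta)w-h_1w_*\big)\pa_1\varphi_s .
\]
By Lemma~\ref{lem:w}, $\nabla^lf\prec br^{-l/2}$ in $E_i$ for $l\le2$. We cut off $f$ in a layer of width $r^{1/2}/10$ inside $\pa E_i$ and apply \eqref{eq:weak}. Since the layer has measure $\lesssim r^{1/2}$, we get $\int_{E_i}\theta f\prec br^{1/2}$. Replacing $\pa_1\varphi_s$ by $\pa_1\varphi$ in the other term causes an error $\prec br$. Both contribute $\prec\mu^2$.

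What remains is $kg\sum_{i\in\cI}\int\!\int_0^\tau\!\int_{E_i}R_iw\,\pa_1\varphi\,dy\,ds\,d\tau$. Here $|x-y|\ge\la/2$, so extending the outer integral to all of $(0,t)$ changes it by $O(\delta^\infty)$. By Fubini's theorem the result is $\beta(x,t)$.

\emph{Step 4: The packet itself.} In $E_j$, Lemma~\ref{lem:w} gives $\Xi=R_jw_*+O(br)$. We have $|R_jw_*|\lesssim b\omega\theta^2$, and $R_jw_*=O(\delta^\infty)$ for $s\le\la$. The claim now follows from $kgb\omega\prec\eps\kappa^{-2}$.
\end{proof}

We can now describe the evolution of the packet. Its response to the signal is
\[
\Theta^{(4)}(x,Y,t):=\frac{\tH''(1)}2\mu^2a^2(\tfrac x\la)\sum_{l=1}^4c_l\nu_l\sin\nu_lY\int_0^te^{-\nu_l^2(t-s)-\gamma_ls}\beta(x,s)\,ds .
\]
We put $\Theta:=\Theta^{(1)}+\dots+\Theta^{(4)}$ and
\[
\widehat\rho(x,t):=1+\Theta\big(x,Y(x,t),t\big),\qquad Y(x,t):=kx_2-h_1\int_0^t\beta(x,s)\,ds ,
\]
with $\widehat\rho:=1$ outside $E_j$. By construction,
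\begin{align}\label{eq:Theta}
\Theta_t-\Theta_{YY}=\frac{\tP''(1)}2\big((\Theta^{(1)})^2\big)_{YY}-\frac{\tH''(1)}2\,\beta\,\big((\Theta^{(1)})^2\big)_Y .
\end{align}
By Lemma~\ref{lem:beta} and \eqref{eq:rel}, the following bounds hold, also for derivatives of order at most two in $(x,Y)$:
\begin{align}\label{eq:sizes}
\Theta^{(1)}\prec\mu,\qquad\Theta^{(2)}\prec\mu^2,\qquad\Theta^{(3)},\Theta^{(4)}\prec\kappa .
\end{align}
For $t\ge\la$ we have $e^{-\nu_0^2t}=O(\delta^\infty)$, so only the coarse stripes survive. Again including derivatives,
\begin{align}\label{eq:late}
\Theta=A(x)e^{-t}\sin Y+O(\delta^\infty)\qquad\text{for }t\ge\la,
\end{align}
where
\[
A(x):=\xi_j\kappa\la^2a_*(\tfrac x\la)+\frac{\tH''(1)}2\mu^2a^2(\tfrac x\la)\int_0^\la e^{-(\gamma-1)s}\beta(x,s)\,ds .
\]
Since $(\gamma-1)\la^2=2+2\la$, Lemma~\ref{lem:beta} and the definition of $a_*$ show that
\begin{align}\label{eq:A}
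A(x)=\kappa\la^2\big((X_{j+1}+\xi_j)\,a_*(\tfrac x\la)+o(1)\big)\qquad\text{in }E_j .
\end{align}

A further local comparison confirms that $\widehat\rho$ approximates the solution.

\begin{lemma}\label{lem:approx}
If $j_0$ is large, then $|\rho-\widehat\rho|\le\frac12\kappa\eps^{1/2}$ in $E_j\times[0,\la^{-2}]$.
\end{lemma}

\begin{proof}
Initially, $\rho-\widehat\rho=O(\delta^\infty)$ in the $r^{3/4}$-neighbourhood of $E_j$. By continuity it suffices to prove the claim on $[0,t_1]$ under the assumption that $|\rho-\widehat\rho|\le\kappa\eps^{1/2}$ in $E_j\times[0,t_1]$. Then $\theta\prec\kappa$ in $E_j\times(\la,t_1]$ by \eqref{eq:late}, and Lemma~\ref{lem:field} gives
\begin{align}\label{eq:W2}
kW_2-\beta\prec\mu^2\quad\text{for }t\le\la,\qquad kW_2-\beta\prec\eps\quad\text{for }t\le t_1 .
\end{align}
Let $\mathcal E:=\widehat\rho_t-k^{-2}\Delta\tP(\widehat\rho)+\tH'(\widehat\rho)W\cdot\nabla\widehat\rho$. Since $|W|+k^{-1}\lesssim r$, the chain rule shows that up to an error $\prec r$,
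\[
\mathcal E=\Big[\Theta_t-\pa_Y^2\tP(1+\Theta)+\beta\big(\tH'(1+\Theta)-h_1\big)\Theta_Y\Big]+\tH'(\widehat\rho)(kW_2-\beta)\Theta_Y .
\]
By Taylor expansion, \eqref{eq:Theta} and \eqref{eq:sizes}, the bracket is $\prec\mu^3$. By \eqref{eq:W2}, the last term is $\prec\mu^2\cdot\mu$ for $t\le\la$ and $\prec\eps\cdot\kappa$ for $t\ge\la$. In view of \eqref{eq:rel} we obtain $\mathcal E\prec\kappa\eps$.

The difference $F:=\tP(\rho)-\tP(\widehat\rho)$ satisfies
\begin{align*}
F_t-k^{-2}\tP'(\rho)\Delta F+\tH'(\rho)W\cdot\nabla F
={}&\big(\tP'(\rho)-\tP'(\widehat\rho)\big)k^{-2}\Delta\tP(\widehat\rho)-\big(\tH'(\rho)-\tH'(\widehat\rho)\big)W\cdot\nabla\tP(\widehat\rho)\\
&-\tP'(\rho)\tH(\rho)\nabla\cdot W-\tP'(\widehat\rho)\,\mathcal E .
\end{align*}
In the $r^{3/4}$-neighbourhood of $E_j$, both $\rho$ and $\widehat\rho$ lie in $[\frac12,2]$, by \eqref{eq:freeze} and \eqref{eq:sizes}. Hence $|\rho-\widehat\rho|\lesssim|F|$ there. Moreover, $k^{-2}\Delta\tP(\widehat\rho)\prec\mu$, and $W\cdot\nabla\tP(\widehat\rho)\prec\mu$ by \eqref{eq:W2}. The right-hand side is therefore bounded by $c|F|+f$ with constants $c\prec\mu$ and $f\prec\kappa\eps$. We apply Lemma~\ref{lem:comp} to $\pm F$ with $\tau=\la^{-2}$, $\ell=Cr\la^{-2}$ and $R=r^{3/4}$. As $c\tau\le1$, we find that $\rho-\widehat\rho\prec\kappa\eps$ in $E_j\times[0,t_1]$. The claim follows from \eqref{eq:K}.
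\end{proof}

It remains to compute the dipole which the packet leaves behind.

\begin{lemma}\label{lem:step}
If $j_0$ is large and $|X_{j+1}+\xi_j|\le2$, then {\upshape(H$_j$)} holds and
\[
\big|X_j-(X_{j+1}+\xi_j)^2\big|\le\tfrac18 .
\]
\end{lemma}

\begin{proof}
The first part of (H$_j$) follows from Lemma~\ref{lem:approx} and \eqref{eq:late} at $t=\la^{-2}$. By \eqref{eq:X} and \eqref{eq:q},
\[
X_j=\frac1{c_*b\,\omega\kappa^2\la^{N+4}}\int_0^{\la^{-2}}\!\!\int_{E_j}R_jw_* .
\]
The times $t\le\la$ contribute $O(\delta^\infty)$ by Lemma~\ref{lem:w}. For $t\ge\la$ we have $R_j=\frac12\tH''(1)\theta^2+O(\omega|\theta|^3)$, and $\eps^{1/2}=o(\la^2)$ by \eqref{eq:K}. Lemma~\ref{lem:approx}, \eqref{eq:late} and \eqref{eq:A} thus give
\[
R_j=\omega\kappa^2\la^4e^{-2t}\Big(\frac{h_*}2(X_{j+1}+\xi_j)^2a_*^2(\tfrac x\la)\sin^2Y+o(1)\Big)+O(\omega\kappa^2\eps^{1/2}).
\]
The last term contributes $\prec\eps^{1/2}$ to $X_j$, which is $o(1)$. Since $\pa_2Y=k+O(1)$ and $\pa_2^2Y=O(1)$, an integration by parts in $x_2$ shows that $\int a_*^2(\frac x\la)\sin^2Y\,dx=\la^N(\frac12\|a_*\|_{L^2}^2+o(1))$. Finally, $w_*=b(\pa_1P(0,t)+o(1))$ in $E_j$. By the definition of $c_*$ we arrive at
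\[
X_j=(X_{j+1}+\xi_j)^2+o(1).
\]
The same computation with absolute values gives $q_j^{-1}\int_0^{T_j}\int_{E_j}|Q_j|\le\frac45C_0+o(1)$.
\end{proof}

The map $X\mapsto X^2$ stretches $[\frac12,2]$ over itself, so a shooting argument completes the construction.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:non}}]
We fix $j_0$ so large that all the preceding lemmas apply. This choice is independent of $J$ and $\xi$. For fixed $J$, each $X_j$ is a continuous function of $\xi\in[\frac12,2]$ by Lemma~\ref{lem:reg}.

We claim that there are compact intervals $[\frac12,2]=:Z_{J+1}\supset Z_J\supset\dots\supset Z_{j_0}$ such that for $j\le J$, (H$_j$) holds for all $\xi\in Z_j$, and $X_j(Z_j)=[\frac12,2]$. Suppose that $Z_{j+1}$ has been found. Then $X_{j+1}+\xi_j$ maps $Z_{j+1}$ onto $[\frac12,2]$. By Lemma~\ref{lem:step}, (H$_j$) holds on $Z_{j+1}$, and $X_j$ attains there a value at most $\frac38$ and a value at least $\frac{31}8$. Hence $X_j$ maps some compact subinterval $Z_j$ onto $[\frac12,2]$.

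Now let $X\in[\frac12,2]$ be arbitrary. For each $J>j_0$ we pick $\xi\in Z_{j_0}$ with $X_{j_0}=X$, and denote the corresponding solution by $(u^J,v^J)$. By Lemma~\ref{lem:reg}, along a subsequence $u^J$, $v^J$ and $\nabla v^J$ converge uniformly in $\bom\times[0,T]$, and $\nabla\Phi(u^J)$ converges weakly in $L^2$. The limit $(u_X,v_X)$ has the asserted regularity and satisfies $u_X\le\frac{s_0}2$. It is a bounded weak solution of \eqref{eq:sys} with the initial data $(u_0,v_0)$ from Section~\ref{sec4}, which do not depend on $X$.

The quantity $X_{j_0}$ in \eqref{eq:X} is a fixed functional of $u$ which is continuous under uniform convergence. It therefore takes the value $X$ at $u_X$. Consequently, the solutions $(u_X,v_X)$, $X\in[\frac12,2]$, are pairwise distinct.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:proto}}]
The statements on non-uniqueness are cases (a) and (b) of Theorem~\ref{thm:non}.

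In (i), given two bounded weak solutions, we choose $M$ larger than the suprema of both densities. We then modify $h$ above these suprema so that $h(M)=0$. Near $0$, the integrand in \eqref{eq:crit} is comparable to $s^{2\alpha-m}$, which is integrable if $m<2\alpha+1$. If $m\le3$, this holds for every $\alpha>1$. If $m>3$, then $m>4\alpha-1$ for all $\alpha>1$ sufficiently close to $1$.

In (ii) we take $M=1$. The integrand in \eqref{eq:crit} is then at most $s^{2-m}$, which is integrable for $m<3$.
\end{proof}

\end{document}
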